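\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\begin{center}
\bf A SHORT PROOF OF THE THEOREM OF ARRONDO AND GRA\~NA\\
ON VECTOR BUNDLES OVER $G(1,4)$
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Horrocks \cite{H} proved that a vector bundle on a projective space splits into line bundles as soon as its intermediate cohomology vanishes. On quadrics and Grassmannians splitting requires further vanishings, which were found by Ottaviani \cite{O}. Without them, other indecomposable bundles appear. On a smooth quadric these are the twisted spinor bundles (Kn\"orrer \cite{K}), while on hypersurfaces of higher degree there are infinitely many up to twist (Buchweitz, Greuel and Schreyer \cite{BGS}).

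For the Grassmannian $G(1,4)$ of lines in $\mathbb P^4$, Arrondo and Gra\~na \cite[Theorem 3.3]{AG} showed that every indecomposable bundle without intermediate cohomology is, up to twist, a summand of an extension built from six explicit bundles. They start from Ottaviani's criterion and discard its extra hypotheses in six successive inductions, passing through two auxiliary classes of bundles. We know of no other proof of the full theorem. The closest later work is that of Arrondo and Malaspina \cite{AM}, who reprove an intermediate step, \cite[Theorem 2.4]{AG}.

Our aim is to construct the extension directly. This needs one cokernel and one induction on the rank. The only theorems we quote are those of Bott and Krull--Schmidt, and Serre duality. We use neither the results of \cite{AG} nor any earlier splitting criterion.

Several ideas are borrowed. Splitting off a summand by means of spliced Koszul complexes and Serre duality is the method of \cite{AM}; see also \cite{AT}, and \cite{Ku} for such complexes. Killing cohomology classes goes back to Horrocks and is done, one class at a time, in \cite{AG}. Treating the six bundles as consecutive syzygies of a single one was suggested by cluster tilting theory \cite{KMV,Ha}, although that theory plays no part in the proof.

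Section 1 introduces the six bundles and computes the cohomology we need. Section 2 shows that three vanishing conditions characterize the sums of line bundles and twists of three of them. In Section 3 we use the other three to force these conditions, and the theorem follows.

\section{Preliminaries}

We keep the notation of \cite{AG}. The ground field $k$ has characteristic zero, $V$ is a vector space of dimension five, and $G=G(1,4)$. Thus $\dim G=6$ and $\omega_G=\cO(-5)$. We write $\check F$ for the dual of a bundle $F$, and $F^r$ for the sum of $r$ copies of $F$. The universal bundles $\cQ$ and $\cS$, of ranks two and three, are related by
\begin{equation}\label{univ}
0\to\check{\cS}\to V\otimes\cO\to\cQ\to0 .
\end{equation}
They satisfy $\check{\cQ}\cong\cQ(-1)$, $\bigwedge^2\cS\cong\check{\cS}(1)$ and $\bigwedge^3\cS\cong\cO(1)$. The second and third exterior powers of the dual of \eqref{univ} give the exact Koszul complexes
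\begin{gather}
0\to S^2\check{\cQ}\to V^*\otimes\check{\cQ}\to{\textstyle\bigwedge^2}V^*\otimes\cO\to\check{\cS}(1)\to0,\label{kos2}\\
0\to S^3\check{\cQ}\to V^*\otimes S^2\check{\cQ}\to{\textstyle\bigwedge^2}V^*\otimes\check{\cQ}\to{\textstyle\bigwedge^3}V^*\otimes\cO\to\cO(1)\to0.\label{kos3}
\end{gather}
Let $K$ be the image of the middle map of \eqref{kos2}. Let $E(1)$ be the kernel of the composite of the surjections
\begin{equation}\label{defE}
V^*\otimes V\otimes\cO\to V^*\otimes\cQ\to K(1).
\end{equation}

\begin{definition}[\cite{AG}]
A bundle is \emph{of type (III)} if it is an indecomposable direct summand of the middle term of an exact sequence, split or not,
\[
0\to E(1)^{i}\oplus K^{j}\oplus\check{\cS}^{h}\to\cG\to\cS^{l}\oplus\check K^{m}\oplus\cQ^{n}\to0 .
\]
\end{definition}

For example, $\cO$ is of type (III) by \eqref{univ}. To treat the six bundles uniformly, put
\[
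A_0=\check{\cQ},\qquad A_1=\check{\cS},\qquad A_2=K,\qquad A_3=E(1).
\]
The definition then has $A_1,A_2,A_3$ on the left and $\check A_0,\check A_1,\check A_2$ on the right. By construction there are exact sequences
\begin{equation}\label{syz}
0\to A_j\to\cO^{r_j}\to A_{j-1}(1)\to0\qquad(j=1,2,3;\ \ r_j=5,10,25).
\end{equation}

\begin{definition}
A bundle $F$ is \emph{without intermediate cohomology}, or \emph{ACM}, if $H^i(F(l))=0$ for $1\le i\le5$ and all $l\in\mathbb Z$. For any bundle $F$ and $1\le i\le5$ we set
\[
T^i(F)=\bigoplus_{l\in\mathbb Z}\Ext^i(\cQ(l),F)\cong\bigoplus_{l\in\mathbb Z}H^i(F\otimes\cQ(l)).
\]
These spaces have finite dimension, by Serre vanishing and duality.
\end{definition}

We use Bott's theorem in the following form \cite[Corollary 4.1.9]{W}. Given integers $\alpha_1\ge\alpha_2$ and $\beta_1\ge\beta_2\ge\beta_3$, attach to the product of Schur powers $\Sigma^\alpha\cQ\otimes\Sigma^\beta\check{\cS}$ the sequence
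\[
w=(\alpha_1+4,\ \alpha_2+3,\ \beta_1+2,\ \beta_2+1,\ \beta_3).
\]
If $w$ has a repeated entry, the bundle has no cohomology. Otherwise it has cohomology in just one degree, the number of pairs $p<q$ with $w_p<w_q$. We need three consequences.

\begin{itemize}
\item[(B1)] \emph{$\cO$, $\cQ$ and $S^2\cQ$ are ACM, and hence so is $\cQ\otimes\cQ$.} For $S^a\cQ(l)$ we have $w=(a+l+4,l+3,2,1,0)$. If $a\le2$ and there is no repetition, the first two entries are both greater than $2$ or both negative.

\item[(B2)] \emph{$\check{\cQ}$, $S^2\check{\cQ}$, $S^2\cQ(-1)$, $\check{\cS}$, $\cS(-1)$ and $\cQ\otimes\check{\cS}$ have no cohomology.} In each case $w$ has a repetition.

\item[(B3)] \emph{$H^1(\cQ^{\otimes a}\otimes\cS^{\otimes b}\otimes\cO(l))=0$ for $a,b\ge0$ and $l\ge-1$.} Every irreducible summand has $\alpha_2\ge-1$ and $\beta_1\le0$, so $w$ is non-increasing.
\end{itemize}

\begin{lemma}\label{coh}
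The bundles $A_j$ have the following properties.
\begin{itemize}
\item[a)] $A_0,\dots,A_3$ and their duals are ACM.
\item[b)] $\Ext^1(\check A_i,A_j(l))=0$ for $0\le i\le2$, $1\le j\le3$ and $l\ne0$.
\item[c)] $\End(A_j)=k$ for $0\le j\le2$.
\item[d)] For $2\le i\le5$ and $0\le j\le3$, the space $T^i(A_j)$ has dimension one if $i=j$, and is zero otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
By (B2) and the sequence $0\to S^2\check{\cQ}\to V^*\otimes\check{\cQ}\to K\to0$, the bundles $A_0,A_1,A_2$ have no sections. Hence
\begin{equation}\label{neg}
H^0(A_i(l+1))=0\qquad\text{for } 0\le i\le2,\ l<0 .
\end{equation}
Next, $A_0(1)=\cQ$ and $A_1(1)=\bigwedge^2\cS$, and there are exact sequences
\[
0\to\cO\to A_2(1)\to\cQ\otimes\cS\to0,\qquad
0\to V^*\otimes{\textstyle\bigwedge^2}\cS\to A_3(1)\to S^2\cQ\to0 .
\]
The first comes from the filtration of $\bigwedge^2V^*\otimes\cO$ with quotients $\bigwedge^2\check{\cQ}$, $\check{\cQ}\otimes\cS$, $\bigwedge^2\cS$. The second comes from the kernels of the two maps in \eqref{defE}. So every $A_j(1)$, and therefore every $A_i(1)\otimes A_j(1)$, has a filtration whose quotients are direct summands of bundles $\cQ^{\otimes a}\otimes\cS^{\otimes b}$. By (B3),
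\begin{equation}\label{pos}
H^1(A_j(l))=0\ \text{ for } l\ge0,\qquad H^1(A_i\otimes A_j(l))=0\ \text{ for } l>0 .
\end{equation}

a) The bundle $A_0$ is ACM by (B1). If $A_{j-1}$ is ACM, then \eqref{syz} gives $H^p(A_j(l))=0$ for $2\le p\le5$. The group $H^1(A_j(l))$ vanishes for $l\ge0$ by \eqref{pos}. For $l<0$ it is a quotient of $H^0(A_{j-1}(l+1))$, which is zero by \eqref{neg}. The duals are ACM by Serre duality.

b) The group is $H^1(A_i\otimes A_j(l))$, so by \eqref{pos} we may assume $l<0$. By \eqref{syz} and a), it is a quotient of $H^0(A_i\otimes A_{j-1}(l+1))$. This is zero by \eqref{neg}, because $A_{j-1}$ embeds in a trivial bundle.

c) For $j=0$, apply (B2) to $\cQ\otimes\check{\cQ}=\cO\oplus S^2\cQ(-1)$. For $j=1,2$ and $p=0,1$, we have $\Ext^p(A_{j-1}(1),\cO)=\Ext^p(\cO,A_j)=0$ by (B2), \eqref{neg} and a). Thus \eqref{syz} gives
\[
\End(A_{j-1})\cong\Ext^1(A_{j-1}(1),A_j)\cong\End(A_j).
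\]

d) By (B1), all the spaces $T^i(\cO)$ and $T^i(A_0)$ vanish. So \eqref{syz} gives $T^i(A_j)\cong T^{i-1}(A_{j-1})$ for $i\ge2$ and $j\ge1$. This settles the cases $i>j$. It reduces the cases $i=j$ to $T^1(A_1)$, and the remaining case $(i,j)=(2,3)$ to $T^1(A_2)$. By b), \eqref{syz} and (B2),
\[
T^1(A_j)=\Ext^1(\cQ,A_j)\cong\Hom(\cQ,A_{j-1}(1)).
\]
This is $\End(\cQ)=k$ for $j=1$, and $H^0(\cQ\otimes\check{\cS})=0$ for $j=2$.
\end{proof}

\begin{remark}\label{shift}
Let $\eta\in\Ext^n(Y,X)$ be the class of an exact sequence
\[
0\to X\to C_1\to\dots\to C_n\to Y\to0 .
\]
For any bundle $F$, the map $\Hom(X,F)\to\Ext^n(Y,F)$, $f\mapsto f_*\eta$, is up to sign a composite of $n$ connecting homomorphisms. It is therefore injective if $\Ext^{p-1}(C_p,F)=0$ for all $p$, and surjective if $\Ext^p(C_p,F)=0$ for all $p$.
\end{remark}

\section{Characterization of $\cO$, $\cQ$, $\cS$ and $\check K$}

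Each of the bundles $X=\cQ,\cS,\check K,\cO$ fits in an exact sequence
\begin{equation}\label{long}
0\to X\to C_1\to C_2\to C_3\to C_4\to C_5\to C_6\to X(5)\to0
\end{equation}
with the following terms.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cccccc}
X&C_1&C_2&C_3&C_4&C_5&C_6\\ \hline
\cQ&\cO(1)^5&\cO(2)^{10}&\cQ(2)^5&\cQ(3)^5&\cO(4)^{10}&\cO(5)^5\\
\cS&\cO(1)^{10}&\cQ(1)^5&\cQ(2)^5&\cO(3)^{10}&\cO(4)^5&\cO(5)^5\\
\check K&\cQ^5&\cQ(1)^5&\cO(2)^{10}&\cO(3)^5&\cO(4)^5&\cO(5)^{10}\\
\cO&\cO(1)^{10}&\cQ(1)^{10}&S^2\cQ(1)^5&S^2\cQ(2)^5&\cQ(3)^{10}&\cO(4)^{10}
\end{array}
\]
To obtain the first row, splice the dual of \eqref{univ}, the dual of \eqref{kos2}, then \eqref{kos2} and \eqref{univ}, twisted by $1,2,4,5$ respectively. The images of the successive maps are
\[
\cQ,\quad\cS(1),\quad\check K(2),\quad S^2\cQ(2),\quad K(4),\quad\check{\cS}(5),\quad\cQ(5).
\]
Continue this sequence by its own twist by $5$. Taking the six terms that follow $\cS(1)$ or $\check K(2)$, and twisting back, gives the second and third rows. For the last row, splice the dual of \eqref{kos3} twisted by $1$ with \eqref{kos3} twisted by $4$, along $S^3\cQ(1)\cong S^3\check{\cQ}(4)$.

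The complexes for $\cO$, $\cQ$ and $\cS$ are those used in \cite{AM}. By adding the one for $\check K$, and trying the four rows in order, we need only three conditions beyond being ACM.

\begin{theorem}\label{split}
A vector bundle $B$ on $G$ is a direct sum of twists of $\cO$, $\cQ$, $\cS$ and $\check K$ if and only if
\begin{itemize}
\item[a)] $B$ is ACM, and
\item[b)] $T^1(B)=T^2(B)=T^3(B)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
The conditions are necessary by (B1) and Lemma \ref{coh}, since $T^i(\check A_j)$ is dual to $T^{6-i}(A_j)$. They pass to twists and to direct summands. By induction on the rank, it is therefore enough to split one twist of $\cO$, $\cQ$, $\cS$ or $\check K$ off a bundle $B\ne0$ that satisfies them.

Twist $B$ so that $H^0(B)\ne0$ and $H^0(B(-1))=0$. Let $X$ be the first bundle in the list $\cQ,\cS,\check K,\cO$ that admits a non-zero map $f\colon X\to B$. We claim that, in the row of $X$,
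\begin{equation}\label{claim}
\Ext^{p-1}(C_p,B)=0\qquad\text{for } p=1,\dots,6 .
\end{equation}
For $p=1$ this holds because $\Hom(\cO(1),B)=0$, and because $\Hom(\cQ,B)=0$ when $X=\check K$. For $p\ge2$ it is contained in a) and b), except for $C_3,C_4,C_5$ in the last row.

So suppose that $X=\cO$. Stop the rows of $\cS$, $\cQ$ and $\check K$ after $C_2$, $C_3$ and $C_4$ respectively. The cokernels at these places are $S^2\cQ(1)$, $S^2\cQ(2)$ and $\cQ(3)$. All the terms kept satisfy $\Ext^p(C_p,B)=0$, by a) and b). Remark \ref{shift} thus gives surjections
\begin{align*}
\Hom(\cS,B)&\to\Ext^2(S^2\cQ(1),B),\\
\Hom(\cQ,B)&\to\Ext^3(S^2\cQ(2),B),\\
\Hom(\check K,B)&\to\Ext^4(\cQ(3),B).
\end{align*}
Their sources vanish by the choice of $X$. This proves \eqref{claim}.

Let $\eta\in\Ext^6(X(5),X)$ be the class of \eqref{long}. By \eqref{claim} and Remark \ref{shift}, the element $f_*\eta\in\Ext^6(X(5),B)$ is not zero. Serre duality says that composition followed by the trace,
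\[
\Hom(B,X)\times\Ext^6(X(5),B)\to\Ext^6(X(5),X)\to H^6(\omega_G)=k,
\]
is a perfect pairing. Hence there is $g\colon B\to X$ with $(gf)_*\eta\ne0$, and in particular $gf\ne0$. Since $\End(X)=k$ by Lemma \ref{coh}~c), the map $gf$ is invertible. So $X$ is a direct summand of $B$.
\end{proof}

\section{Arbitrary bundles without intermediate cohomology}

We now kill $T^1$, $T^2$ and $T^3$ simultaneously, by means of $A_1$, $A_2$ and $A_3$.

\begin{proposition}\label{kill}
Every ACM bundle $F$ on $G$ fits in an exact sequence
\begin{equation}\label{ext}
0\to A\to F\oplus L\to B\to0,
\end{equation}
where $L$ is a direct sum of line bundles, $A$ is a direct sum of twists of $A_1,A_2,A_3$, and $B$ is a direct sum of twists of $\cO,\check A_0,\check A_1,\check A_2$.
\end{proposition}

\begin{proof}
Splicing twists of the sequences \eqref{syz} gives exact sequences
\[
0\to A_j(1-j)\to\cO(1-j)^{r_j}\to\dots\to\cO^{r_1}\to\cQ\to0\qquad(j=1,2,3),
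\]
whose $j$ middle terms are sums of line bundles. Since $F$ is ACM, Remark \ref{shift} shows that every $\xi\in\Ext^j(\cQ(l),F)$ is the image of a class in $T^j(A_j(l+1-j))$ under some map $f_\xi\colon A_j(l+1-j)\to F$.

Let $\xi$ run through homogeneous bases of $T^1(F)$, $T^2(F)$ and $T^3(F)$, and let $f\colon A\to F$ be the sum of the maps $f_\xi$. Thus $A$ has exactly $\dim T^j(F)$ summands that are twists of $A_j$. By construction,
\[
f_*\colon T^i(A)\to T^i(F)
\]
is surjective for $i=1,2,3$. By Lemma \ref{coh}~d), its source and target have the same dimension for $i=2,3$, and $T^4(A)=0$. So $f_*$ is injective for $i=2,3,4$.

By \eqref{syz} there is an embedding $\iota\colon A\to L$ in a sum of line bundles such that $L/A$ is a sum of twists of $A_0,A_1,A_2$. Define $B$ as the cokernel of $(f,\iota)\colon A\to F\oplus L$. It is an extension of $L/A$ by $F$, hence an ACM vector bundle. All the spaces $T^i(L)$ vanish, so for $i=1,2,3$ we get exact sequences
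\[
T^i(A)\xrightarrow{f_*}T^i(F)\to T^i(B)\to T^{i+1}(A)\xrightarrow{f_*}T^{i+1}(F).
\]
The first map is surjective and the last is injective. Hence $T^i(B)=0$ for $i=1,2,3$, and Theorem \ref{split} applies to $B$.
\end{proof}

It only remains to separate the different twists.

\begin{theorem}[Arrondo--Gra\~na]
An indecomposable vector bundle on $G(1,4)$ has no intermediate cohomology if and only if some twist of it is of type (III).
\end{theorem}

\begin{proof}
Bundles of type (III) are ACM by Lemma \ref{coh}~a). Conversely, let $F$ be indecomposable and ACM. In \eqref{ext}, group the summands according to their twist:
\[
A=\bigoplus_t M_t(t),\qquad B=L'\oplus\bigoplus_t N_t(t).
\]
Here $L'$ is a sum of line bundles, each $M_t$ is a sum of copies of $\check{\cS},K,E(1)$, and each $N_t$ is a sum of copies of $\cQ,\cS,\check K$. By Lemma \ref{coh}~a) and b),
\[
\Ext^1(L',A)=0,\qquad \Ext^1(N_s(s),M_t(t))=0\quad\text{for } s\ne t .
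\]
The class of \eqref{ext} thus lies in $\bigoplus_t\Ext^1(N_t(t),M_t(t))$. This means that
\[
F\oplus L\cong L'\oplus\bigoplus_t\cG_t(t)
\]
for certain extensions $0\to M_t\to\cG_t\to N_t\to0$.

By the Krull--Schmidt theorem \cite{A}, the indecomposable summands of a bundle on a projective variety are unique up to order and isomorphism. So $F$ is either a direct summand of some $\cG_t(t)$ or a twist of $\cO$. In both cases a twist of $F$ is of type (III).
\end{proof}

\begin{thebibliography}{KMV}

\bibitem[AG]{AG} Arrondo, E. -- Gra\~na, B., \emph{Vector bundles on $G(1,4)$ without intermediate cohomology}, J. Algebra \textbf{214} (1999), 128--142. Statements are numbered as in arXiv:math/9801127.

\bibitem[AM]{AM} Arrondo, E. -- Malaspina, F., \emph{Cohomological characterization of vector bundles on Grassmannians of lines}, J. Algebra \textbf{323} (2010), 1098--1106.

\bibitem[AT]{AT} Arrondo, E. -- Tocino, A., \emph{Cohomological characterization of universal bundles of $\mathbb G(1,n)$}, arXiv:2409.18623.

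\bibitem[A]{A} Atiyah, M.F., \emph{On the Krull--Schmidt theorem with application to sheaves}, Bull. Soc. Math. France \textbf{84} (1956), 307--317.

\bibitem[BGS]{BGS} Buchweitz, R.O. -- Greuel, G.M. -- Schreyer, F.O., \emph{Cohen--Macaulay modules on hypersurface singularities II}, Invent. Math. \textbf{88} (1987), 165--182.

\bibitem[Ha]{Ha} Hanihara, N., \emph{Morita theorem for hereditary Calabi--Yau categories}, arXiv:2010.14736.

\bibitem[H]{H} Horrocks, G., \emph{Vector bundles on the punctured spectrum of a local ring}, Proc. London Math. Soc. (3) \textbf{14} (1964), 689--713.

\bibitem[KMV]{KMV} Keller, B. -- Murfet, D. -- Van den Bergh, M., \emph{On two examples by Iyama and Yoshino}, Compos. Math. \textbf{147} (2011), 591--612.

\bibitem[K]{K} Kn\"orrer, H., \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. \textbf{88} (1987), 153--164.

\bibitem[Ku]{Ku} Kuznetsov, A., \emph{Exceptional collections for Grassmannians of isotropic lines}, arXiv:math/0512013.

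\bibitem[O]{O} Ottaviani, G., \emph{Some extensions of Horrocks criterion to vector bundles on Grassmannians and quadrics}, Ann. Mat. Pura Appl. (IV) \textbf{155} (1989), 317--341.

\bibitem[W]{W} Weyman, J., \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Mathematics \textbf{149}, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
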